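# A short proof of large-scale ε-regularity for entropic optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the large-scale ε-regularity theorem of Gvalani and Koch. The harmonic approximation theorem behind their argument is replaced by a Caccioppoli inequality, obtained by integrating the subgradient inequality of a convex potential against the plan. The only fact about entropic transport that we quote is the product form of the minimiser. The argument also covers their quasi-minimisers.

## 1. Introduction

A *plan* is a finite measure $\pi$ on $\mathbb R^d\times\mathbb R^d$ whose marginals have densities $\lambda,\mu$. We write $\pi_x$ for the conditional law of $y$ given $x$, and $[\cdot]_{\alpha,R}$ for the Hölder seminorm on $B_R$. Put
$$\#_R(b)=\{(x,y):|x|<R\text{ or }|y-b|<R\},\qquad \#_R=\#_R(0),$$
$$E(\pi,R)=\frac1{R^{d+2}}\int_{\#_R}|x-y|^2\,d\pi,\qquad D(\pi,R)=R^{2\alpha}\big([\lambda]_{\alpha,R}^2+[\mu]_{\alpha,R}^2\big)+|\lambda(0)-\mu(0)|^2,$$
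and $F=E+D$. For $\lambda,\mu$ of equal mass, the entropic transport problem is
$$\min_{\pi\in\Pi(\lambda,\mu)}\ \int|x-y|^2\,d\pi+\varepsilon^2\int\log\frac{d\pi}{d(\lambda\otimes\mu)}\,d\pi .\tag{1}$$
As usual, its value is assumed finite.

**Theorem 1.** *Let $\alpha\in(0,1)$ and $M\ge1$. There are $\varepsilon_1,C>0$, depending only on $d,\alpha,M$, with the following property. Let $\lambda,\mu$ be $C^{0,\alpha}$ on $B_{R_0}$, with $M^{-1}\le\lambda(0)\le M$, and let $\pi$ minimise (1). If $F(\pi,R_0)+\varepsilon^2/R_0^2\le\varepsilon_1$, then for all $r\in[\varepsilon,R_0]$,*
$$\min_{A\in\mathbb R^{d\times d},\,b\in\mathbb R^d}\ \frac1{r^{d+2}}\int_{\#_r}|y-Ax-b|^2\,d\pi\le C\Big(E(\pi,R_0)+D(\pi,R_0)+\frac{\varepsilon^2}{r^2}\Big).\tag{2}$$

This is the main theorem of Gvalani and Koch [GK, Theorem 1], stated there for $r\gg\varepsilon$. The dependence on $M$ is implicit there, since (2) is not homogeneous in the mass.

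### Previous proofs

The proof in [GK] follows the variational approach of Goldman and Otto [GO] and of Otto, Prod'homme and Ried [OPR]. Before the Campanato iteration, it needs four ingredients:

1. local quasi-minimality of $\pi$ for the quadratic cost, derived from the small-$\varepsilon$ expansion of (1) and a matching entropy bound;
2. a bound on long trajectories, from approximate cyclical monotonicity;
3. a bound on trajectories of medium length, from a competitor;
4. an adaptation of the harmonic approximation theorem of [KO], with its boundary fluxes, Neumann problem and competitor.

The later papers [GK2] and [CKX] use and extend this machinery. For quadratic regularisation, González-Sanz and Nutz [GN] instead compare the plan locally with an unregularised optimal map, and invoke the regularity theory of such maps.

### What is new

The contribution is the proof. It uses none of these four ingredients, no regularity theory for optimal maps, and no compactness argument. Ingredients 1–3 are replaced by one application of the divergence theorem (Lemma 2).

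Ingredient 4 is replaced by the following observation. If $u$ is convex, $y=\nabla u(x)$ and $w=u-\frac12|\cdot|^2$, then
$$\tfrac12|y-x|^2\le w(y)-w(x).$$
Since $x$ and $y$ have almost the same law locally, the right side almost cancels when integrated with a cutoff. This bounds the transport energy by means of the $L^2$ norm of $w$, as in Caccioppoli's inequality. It therefore suffices to approximate the potential in $L^2$, which a mollification does (Proposition 3). I have not seen this argument in the literature.

Sections 2–5 prove Theorem 1. Section 6 deduces the estimate for general quasi-minimisers, [GK, Theorem 3], for every exponent $\beta\in[0,\alpha]$. That second statement needs a correction to the centre of the set $\#_r$, which we explain there.

Several ideas are borrowed. The iteration by affine changes of variables is that of [GO], stopped at scale $\varepsilon$ as in [GK]. The identities (6) are standard; see [CP]. Taylor expansion of the marginal constraint is the usual linearisation. It is used with conditional means in [GN], following González-Sanz, Mordant and Sheng. Measuring suboptimality by the Fenchel gap, as in Section 6, is also standard; see [MS].

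### Conventions

Multiplying $\pi$ by a constant, we assume $\lambda(0)=1$. Then
$$|\lambda-1|,\ |\mu-1|\le2\sqrt{D(\pi,R)}\quad\text{on }B_R.\tag{3}$$
All statements are invariant under dividing lengths, including $\varepsilon$, by $t$ and masses by $t^d$. Constants $C,c>0$ depend only on $d$ in Sections 2 and 3. Afterwards they may also depend on $\alpha$ and on the constant $K$ below. Subscripts show further dependence.

## 2. Two properties of entropic plans

The minimiser of (1) has the product form
$$d\pi=p(x)\,q(y)\,e^{2x\cdot y/\varepsilon^2}\,dx\,dy\tag{4}$$
with measurable $p,q:\mathbb R^d\to[0,\infty)$; see [N, Theorem 2.1]. We use nothing else about it.

For an invertible matrix $S$ and $a\in\mathbb R^d$, the *tilt* $\pi^{S,a}$ is $|\det S|$ times the image of $\pi$ under
$$(x,y)\mapsto(x',y')=\big(Sx,\ S^{-T}(y-a)\big).$$
Note that $y'-x'=S^{-T}(y-S^TSx-a)$. The marginal densities of $\pi^{S,a}$ are
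$$\lambda(S^{-1}\,\cdot)\qquad\text{and}\qquad(\det S)^2\,\mu(a+S^T\,\cdot).\tag{5}$$
Tilts compose by the rule $(\pi^{S,a})^{S',a'}=\pi^{S'S,\,a+S^Ta'}$. They preserve the normalisation $\lambda(0)=1$. They also preserve the form (4), because $x\cdot y=x'\cdot y'+x\cdot a$.

**Definition.** A convex function $u:B_R\to\mathbb R$ is a *potential for $\pi$ on $B_R$ with gap $g$* if the following hold.

- **(P1)** For a.e. $x\in B_R$ we have $\nabla u(x)=\int y\,d\gamma_x(y)$, where $\gamma$ is a plan whose marginals agree with those of $\pi$ on $B_R$ and which satisfies $E(\gamma,R)\le E(\pi,R)$.
- **(P2)** There is $G\ge0$ with $\int_{B_R\times\mathbb R^d}G\,d\pi\le gR^{d+2}$ such that
$$u(z)-u(x)\ge y\cdot(z-x)-\tfrac14|z-x|^2-G(x,y)\qquad(x,z\in B_R,\ y\in\mathbb R^d).$$

Let $K\ge16$ and $\delta\ge0$. We say that $\pi$ satisfies **(H)** if, whenever
$$\hat\pi=\pi^{S,a},\qquad|S-I|\le1/K,\qquad K\varepsilon\le R\le R_0/K,\qquad F(\hat\pi,2R)\le1/K,$$
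the following hold with $g=K\big(\varepsilon^2/R^2+\delta E(\hat\pi,2R)\big)$.

- **(H1)** The plan $\hat\pi$ has a potential on $B_R$ with gap $g$.
- **(H2)** $\displaystyle\int_{\#_R\cap\{|x-y|\ge KR\}}|x-y|^2\,d\hat\pi\le gR^{d+2}$.

For Theorem 1 the reader may take $\gamma=\pi$ and $\delta=0$ throughout.

**Lemma 2.** *A plan of the form (4) satisfies (H) with $\delta=0$ and $K=K(d)$.*

*Proof.* By invariance we may take $\hat\pi=\pi$ and $R=1$. Then $E(\pi,2)\le1$, and $\frac12\le\lambda,\mu\le\frac32$ on $B_2$ by (3). Put
$$Z(x)=\int q(y)e^{2x\cdot y/\varepsilon^2}dy,\qquad u=\frac{\varepsilon^2}2\log Z .$$
Since $\lambda=pZ$ a.e., the convex function $Z$ is finite a.e. in $B_2$, hence everywhere in $B_2$. We may therefore differentiate this Laplace transform under the integral:
$$\nabla u(x)=\int y\,d\pi_x(y),\qquad\nabla^2u(x)=\frac2{\varepsilon^2}\operatorname{Cov}(\pi_x).\tag{6}$$
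Thus $u$ is convex and (P1) holds with $\gamma=\pi$.

Jensen's inequality gives $\int_{B_2}|\nabla u|\le C$. For $|x|\le1$ and $\xi\in B_1$, monotonicity of $\nabla u$ gives $(\nabla u(x)\cdot\xi)_+\le|\nabla u(x+\xi)|$. Integrating in $\xi$, we obtain
$$|\nabla u(x)-x|\le L=L(d)\qquad\text{for }|x|\le1.\tag{7}$$
Let $G(x,y)=|y-\nabla u(x)|^2$. By (6), the divergence theorem and (7),
$$\int_{B_1\times\mathbb R^d}G\,d\pi=\frac{\varepsilon^2}2\int_{B_1}\lambda\,\Delta u\le\varepsilon^2\int_{\partial B_1}|\nabla u|\le C\varepsilon^2 .$$
Now (P2) follows from $u(z)-u(x)\ge\nabla u(x)\cdot(z-x)$ and Young's inequality. This proves (H1).

If $x\in B_1$ and $|x-y|\ge2L$, then $|x-y|^2\le4G(x,y)$ by (7). These pairs therefore carry energy at most $C\varepsilon^2$. Exchanging $x$ and $y$ treats the pairs with $y\in B_1$, and (H2) follows. ∎

## 3. Affine approximation

**Proposition 3.** *Let $\pi$ have a potential on $B_4$ with gap $g$. Write $E,D,F$ for its quantities at radius $4$, and suppose $F\le c$. Then there are a symmetric matrix $A$ and a vector $b$ with*
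$$|A-I|^2+|b|^2\le CF,\qquad\mu(b)\det A=1,$$
*such that for every $\rho\in(0,1]$,*
$$\int_{B_\rho\times B_1}|y-Ax-b|^2\,d\pi\le C\rho^{d+4}E+C_\rho(E^2+D)+Cg.\tag{8}$$

*Proof.* Put $\sigma=E+\sqrt D$, and $w=u-\frac12|\cdot|^2$ on $B_4$. By (P1), Jensen's inequality and (3), we have $\|\nabla w\|_{L^2(B_4)}\le C\sqrt E$. Subtract the mean of $w$, so that $\|w\|_{L^2(B_4)}\le C\sqrt E$ by Poincaré's inequality. Extend $w$ by zero.

**Step 1: $w$ is close to its mollification.** Let $\zeta\in C_c^\infty(B_4)$. The function $\zeta(y)-\zeta(x)-\nabla\zeta(x)\cdot(y-x)$ vanishes outside $\#_4$ and is bounded by $C\|\zeta\|_{C^2}|x-y|^2$. Integrating it against $\gamma$ gives
$$\Big|\int\zeta\,(\mu-\lambda)-\int\lambda\,\nabla\zeta\cdot\nabla w\Big|\le CE\|\zeta\|_{C^2}.$$
By (3), it follows that
$$\Big|\int w\,\Delta\zeta\Big|\le C\sigma\|\zeta\|_{C^2}.\tag{9}$$

Fix a radial probability density $m\in C_c^\infty(B_1)$ and set $\phi=m*w$. The $L^2$ bound on $w$, and (9) with $\zeta=m$, give
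$$\|\phi\|_{C^3(\mathbb R^d)}\le C\sqrt E,\qquad|\Delta\phi(0)|\le C\sigma.\tag{10}$$

For $\ell\in(0,1]$ let $m_\ell=\ell^{-d}m(\cdot/\ell)$. The function $m_\ell-m$ is radial and has integral zero. Its Newtonian potential is therefore constant outside a ball containing its support. Hence $m_\ell-m=\Delta\zeta_\ell$ for some $\zeta_\ell\in C_c^\infty(B_1)$.

Applying (9) to translates of $\zeta_\ell$ gives $|m_\ell*w-\phi|\le C_\ell\sigma$ on $B_3$. Also $\|w-m_\ell*w\|_{L^2(B_3)}\le\ell\|\nabla w\|_{L^2(B_4)}$. Thus $v=w-\phi$ satisfies
$$\|v\|_{L^2(B_3)}\le C\ell\sqrt E+C_\ell\,\sigma\qquad\text{for every }\ell\in(0,1].\tag{11}$$

**Step 2: the Caccioppoli inequality.** For small $c$, (10) gives $|\nabla\phi|\le1$ and $|\nabla^2\phi|\le\frac14$. So $T=\mathrm{id}+\nabla\phi$ is a diffeomorphism of $\mathbb R^d$. We claim that
$$\int_{B_1\times B_1}|y-T(x)|^2\,d\pi\le C\sqrt F\,\|v\|_{L^2(B_3)}+Cg.\tag{12}$$

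Given $(x,y)$, put $z=T^{-1}(y)$, so that $y-x=z-x+\nabla\phi(z)$. If $x,z\in B_4$, then (P2) and Taylor's formula give
$$\begin{aligned}w(z)-w(x)&\ge(y-x)\cdot(z-x)-\tfrac34|z-x|^2-G(x,y),\\ \phi(z)-\phi(x)&\le\nabla\phi(z)\cdot(z-x)+\tfrac18|z-x|^2 .\end{aligned}$$
Subtracting, we find
$$\tfrac18|z-x|^2\le v(z)-v(x)+G(x,y).\tag{13}$$

Choose a 1-Lipschitz function $\eta$ with $1_{B_2}\le\eta\le1_{B_3}$, and let $\chi=\min\{\eta(x),\eta(z)\}$. Then $|\eta(x)-\chi|\le|z-x|\,1_{B_3}(x)$, and likewise for $z$. Multiplying (13) by $\chi$ gives, for all $(x,y)$,
$$\tfrac18\chi|z-x|^2\le\big[(\eta v)(z)-(\eta v)(x)\big]+|z-x|\Big(|v1_{B_3}|(x)+|v1_{B_3}|(z)\Big)+\chi G .$$

We integrate this against $\pi$. The variable $x$ has density $\lambda$, and $z$ has density $\tilde\mu=(\mu\circ T)\det\nabla T$. Since $T(B_3)\subset B_4$, both densities equal $1+O(\sqrt F)$ on $B_3$. The three terms on the right are bounded as follows.

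- The first contributes $\int\eta v\,(\tilde\mu-\lambda)\le C\sqrt F\,\|v\|_{L^2(B_3)}$.
- The second vanishes outside $\#_4$. Since $|z-y|\le C\sqrt E$, we have $\int_{\#_4}|z-x|^2d\pi\le CE$. By Cauchy–Schwarz, this term contributes at most $C\sqrt E\,\|v\|_{L^2(B_3)}$.
- The third contributes at most $Cg$.

On $B_1\times B_1$ we have $\chi=1$ and $|y-T(x)|\le\frac54|z-x|$. This proves (12).

**Step 3: Taylor expansion.** Let $b=\nabla\phi(0)$ and $A=t(I+\nabla^2\phi(0))$, with $t>0$ chosen so that $\mu(b)\det A=1$. By (3) and (10),
$$\mu(b)=1+O(\sigma),\qquad\det(I+\nabla^2\phi(0))=1+\Delta\phi(0)+O(E)=1+O(\sigma).$$
Hence $|t-1|\le C\sigma$. This gives the bounds on $A$ and $b$, and also
$$|T(x)-Ax-b|\le C\rho^2\sqrt E+C\sigma\qquad\text{on }B_\rho .$$
By (11) and Young's inequality, the right side of (12) is at most $C\ell E+C_\ell(E^2+D)+Cg$. Taking $\ell=\rho^{d+4}$ yields (8). ∎

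## 4. Iteration

In this section $\pi$ is any plan satisfying (H).

**Lemma 4.** *There is $\theta=\theta(d,\alpha,K)\in(0,\frac12)$ with the following property. Let $\hat\pi=\pi^{S,a}$ with $|S-I|\le\frac1{2K}$, let $R\le R_0/K$, and suppose $F(\hat\pi,R)+\varepsilon^2/R^2+\delta\le c$. Then there is a tilt $\pi'=\hat\pi^{S',b}$, with both densities equal to $1$ at the origin, such that*
$$|S'-I|^2+\frac{|b|^2}{R^2}\le CF(\hat\pi,R),\qquad E(\pi',\theta R)\le\tfrac12\theta^{2\alpha}E(\hat\pi,R)+C\Big(D(\hat\pi,R)+\frac{\varepsilon^2}{R^2}\Big).$$

*Proof.* Scale to $R=8$, and write $E,D,F$ for the quantities of $\hat\pi$ at radius $8$. We will choose $\theta$ first and $c$ afterwards. Put $s=8\theta$ and $\rho=2(K+1)s$, and require $\rho\le\frac12$.

By (H1), $\hat\pi$ has a potential on $B_4$ with gap $K(\varepsilon^2+\delta E)$. Take $A,b$ from Proposition 3 and let $S'=A^{1/2}$. The first estimate follows, and (5) shows that both densities of $\pi'$ equal $1$ at the origin. For small $c$ we have $|S'S-I|\le1/K$, and the new variables satisfy
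$$|y'-x'|\le2|y-Ax-b|.$$

If $(x',y')\in\#_{2s}$, then $(x,y)\in\#_8$. There $|x|\le8+|y-x|$, so $|y'-x'|\le C(|y-x|+\sqrt F)$. Together with (5), this gives $F(\pi',2s)\le C_\theta F$. Thus (H2) applies to $\pi'$ at radius $s$. It shows that the pairs with $|x'-y'|\ge Ks$ contribute at most $C_\theta(\varepsilon^2+\delta F)$ to $E(\pi',s)$.

The other pairs in $\#_s$ satisfy $|x'|,|y'|<(K+1)s$, so $(x,y)\in B_\rho\times B_1$. For these we use (8). Altogether,
$$E(\pi',s)\le C\theta^2E+C_\theta\big((E+\delta)E+D+\varepsilon^2\big).$$
Choose $\theta$ so that $C\theta^2\le\frac14\theta^{2\alpha}$, and then $c$ so that $C_\theta c\le\frac14\theta^{2\alpha}$. ∎

From now on, fix $r\in(0,R_0]$ and write
$$F_0=F(\pi,R_0),\qquad\kappa=\big(F_0+\varepsilon^2/r^2\big)^{1/2}.$$

**Proposition 5.** *Suppose $\kappa^2+\delta\le c$. Then there are matrices $A_\rho$ and vectors $b_\rho$, for $\rho\in[r,R_0]$, such that*
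$$\frac1{\rho^{d+2}}\int_{\#_\rho(b_\rho)}|y-A_\rho x-b_\rho|^2\,d\pi\le C\Big(\frac{\rho^{2\alpha}}{R_0^{2\alpha}}F_0+\frac{\varepsilon^2}{\rho^2}\Big),\tag{14}$$
$$|A_\rho-I|\le C\kappa,\qquad|b_\rho-b_r|\le C\kappa\rho,\qquad b_{R_0}=0.\tag{15}$$

*Proof.* Let $r_k=\theta^kR_0/K$ and $h_k=\theta^{2\alpha k}F_0+\varepsilon^2/r_k^2$. Summing two geometric series gives
$$\sum_{k:\,r_k\ge r}\sqrt{h_k}\le C\kappa.\tag{16}$$
Start from $(S_0,a_0)=(I,0)$. As long as $r_k\ge r$, apply Lemma 4 to $\pi_k=\pi^{S_k,a_k}$ at radius $r_k$ to obtain $\pi_{k+1}$. We show by induction that this is possible, and that
$$|S_k-I|\le C_1\kappa,\qquad|a_k-a_j|\le C_1\kappa\,r_j\quad(j\le k).\tag{17}$$

Suppose (17) holds up to an index $k$ with $r_k\ge r$. If $c$ is small in terms of $C_1$, then $|S_j-I|\le\frac1{2K}$ and $|a_j|\le R_0/2$ for $j\le k$. We use only these two bounds, so the constants below do not depend on $C_1$ or $k$.

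For $j\ge1$ the densities of $\pi_j$ agree at the origin, so (5) gives $D(\pi_j,r_j)\le C\theta^{2\alpha j}F_0$. For $j=0$ we have $F(\pi_0,r_0)\le CF_0$. Since $h_{j+1}\ge\theta^{2\alpha}h_j$, Lemma 4 gives
$$\frac{E(\pi_{j+1},r_{j+1})}{h_{j+1}}\le\frac12\,\frac{E(\pi_j,r_j)}{h_j}+C\qquad(j<k).$$
Consequently
$$F(\pi_j,r_j)\le Ch_j\le C\kappa^2\qquad(j\le k).\tag{18}$$
So Lemma 4 applies to $\pi_k$. By the composition rule,
$$|S_{j+1}-S_j|+|a_{j+1}-a_j|/r_j\le C\sqrt{h_j}\qquad(j\le k).$$
By (16), this gives (17) for $k+1$, provided $C_1$ was chosen large enough.

If $\rho>r_0/2$, take $A_\rho=I$ and $b_\rho=0$. Otherwise let $k$ be the largest index with $r_k\ge2\rho$, and take $A_\rho=S_k^TS_k$ and $b_\rho=a_k$. The $k$-th change of variables maps $\#_\rho(a_k)$ into $\#_{r_k}$. Hence (18) gives (14), and (17) gives (15). ∎

## 5. Proof of Theorem 1

It remains to pass from $\#_r(b_r)$ to $\#_r$. The two arms of $\#_r$ may see distant parts of the plan, so we fit one affine map to both. The *transpose* of $\pi$ is its image under $(x,y)\mapsto(y,x)$, divided by $\mu(0)$.

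**Lemma 6.** *If $\pi$ and its transpose satisfy (H), and $\kappa^2+\delta\le c$, then (2) holds.*

*Proof.* We may assume $r\le R_0/4$, since otherwise $A=I$, $b=0$ will do. Let $\rho\in[r,R_0/2]$. By (15), $|b_\rho|\le C\kappa R_0$, so $\pi(\#_\rho(b_\rho))\le C\rho^d$. On $\#_\rho(b_\rho)$ we have $|x|\le\rho+|y-x-b_\rho|$. Since $|A_\rho-I|\le C\kappa\le\frac12$, (14) implies
$$\int_{\#_\rho(b_\rho)}|y-x-b_\rho|^2\,d\pi\le C\kappa^2\rho^{d+2}.\tag{19}$$
The same argument for the transpose gives vectors $e_\rho$ with $|e_\rho-e_r|\le C\kappa\rho$ and
$$\int_{\mathbb R^d\times B_\rho}|y-x-e_\rho|^2\,d\pi\le C\kappa^2\rho^{d+2}.\tag{20}$$

Write $b=b_r$ and $e=e_r$, and choose $\rho=r+4|b|\le R_0/2$. Then $|b_\rho|\le\rho/4+C\kappa\rho\le\rho/2$. So the domains in (19) and (20) both contain $\mathbb R^d\times B_{\rho/2}$, which has mass at least $\rho^d/C$. It follows that $|b_\rho-e_\rho|\le C\kappa\rho$, and hence $|b-e|\le C\kappa(r+|b|)$. As $\kappa$ is small, this implies $|b-e|\le C\kappa(r+|e|)$. Therefore the matrix
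$$P=\frac{(b-e)\,e^T}{r^2+|e|^2}\qquad\text{satisfies}\qquad|P|\le C\kappa,\quad|b-e-Pe|\le C\kappa r .$$
With $A=I+P$ we have
$$y-Ax-b=(y-x-b)-Px=(y-x-e)-P(x+e)-(b-e-Pe).$$
On $B_r\times\mathbb R^d$, use the first expression and (19) at radius $r$. On $\mathbb R^d\times B_r$, use the second, together with (20) at radius $r$ and $|x+e|\le r+|y-x-e|$. Both integrals of $|y-Ax-b|^2$ are at most $C\kappa^2r^{d+2}$. ∎

*Proof of Theorem 1.* The minimiser and its transpose have the form (4). By Lemma 2, both satisfy (H) with $\delta=0$. Take $c\le1$ from Lemma 6, and put $\varepsilon_1=c/2$ and $N=\varepsilon_1^{-1/2}$. Then $N\varepsilon\le R_0$, and Lemma 6 gives (2) for $N\varepsilon\le r\le R_0$. For $\varepsilon\le r<N\varepsilon$, use $\#_r\subset\#_{N\varepsilon}$ and the estimate at radius $N\varepsilon$. Undoing the normalisation $\lambda(0)=1$ introduces the dependence on $M$. ∎

## 6. Quasi-minimisers

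Gvalani and Koch also treat plans whose affine rescalings are quasi-minimal and have little energy in long trajectories. In the notation of (H), quasi-minimality reads as follows.

- **(Q)** For every plan $\gamma$ with the same marginals as $\hat\pi|_{\#_R}$,
$$\int_{\#_R}|x-y|^2\,d\hat\pi\le\int|x-y|^2\,d\gamma+gR^{d+2}.$$

By polar decomposition, a tilt with $S$ near $I$ is one of the rescalings of [GK], followed by a common rotation and dilation of $x$ and $y$ and a bounded change of mass. So their Assumptions (i) and (ii) imply (Q) and (H2) for a suitable $K$.

**Theorem 7.** *Let $\pi$ satisfy (H) with (Q) in place of (H1). Suppose $r\le R_0$ and $F_0+\varepsilon^2/r^2+\delta\le c$. Then there are $A,b$ such that, for every $\beta\in[0,\alpha]$,*
$$\frac1{r^{d+2+2\beta}}\int_{\#_r(b)}|y-Ax-b|^2\,d\pi\le C\Big(R_0^{-2\beta}F_0+\frac{\varepsilon^2}{r^{2+2\beta}}\Big).\tag{21}$$
*If the transpose of $\pi$ satisfies the same hypothesis, then (2) holds as well.*

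*Proof.* By Proposition 5 and Lemma 6, it suffices to show that (Q) implies (H1).

The marginals of $\hat\pi|_{\#_R}$ are absolutely continuous and agree with those of $\hat\pi$ on $B_R$. They have finite second moments, since $E(\hat\pi,R)<\infty$. Brenier's theorem [V, Theorems 2.9 and 2.12] gives a coupling $\gamma$ of these marginals that is concentrated on the graph of $\nabla u$. Here $u$ is convex, and $u$ and its conjugate $u^*$ are integrable against the respective marginals. By (3), $u$ is finite a.e. on $B_R$, hence everywhere on $B_R$.

The function $G=u(x)+u^*(y)-x\cdot y$ is nonnegative and vanishes $\gamma$-a.e. Since $\gamma$ and $\hat\pi|_{\#_R}$ have the same marginals,
$$0\le2\int_{\#_R}G\,d\hat\pi=\int_{\#_R}|x-y|^2\,d\hat\pi-\int|x-y|^2\,d\gamma\le gR^{d+2}.$$
This gives (P1) and the integral bound in (P2). Finally,
$$u(z)\ge z\cdot y-u^*(y)=u(x)+y\cdot(z-x)-G(x,y),$$
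which gives the inequality in (P2). ∎

**Remark on the centre.** Theorem 3 of [GK] is printed with $\#_r$ in place of $\#_r(b)$. The iteration there translates $y$ at each step, so the set it controls is $\#_r(b)$. The two examples below show that the distinction matters. They do not affect Theorem 1, which holds as printed.

Take $d=1$ and $R_0=1$. Let $\lambda$ be smooth, compactly supported and equal to $1$ on $[-2,2]$. Let $\pi$ be the image of $\lambda$ under $(\mathrm{id},T)$, and fix a small $s>0$. In both examples $F_0=O(s^2)$.

*(a) For $\beta>0$, recentring is necessary.* Let $T(x)=x+s(1+x^2)$. This plan is optimal, so (Q) holds for every $\varepsilon>0$. So does (H2), by the argument for (7). Since $T'(0)\ne T'(T^{-1}(0))$, the left side of (2) stays bounded below as $r\to0$. Estimate (21) on $\#_r$, with $\varepsilon=r^2$, would force it to tend to zero.

*(b) For $\beta=0$, the estimate on $\#_r$ needs the hypothesis on the transpose.* Let $T(x)=x+s$, except that $T(x)=-(x+s)$ for $|x+s|<\ell$. Fix $\delta>0$, put $\varepsilon^2=\ell^3/s$, and let $\ell\to0$.

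In a tilt $\hat\pi=\pi^{S,a}$ with $S$ near $1$, monotone rearrangement on $\#_R$ saves at most $C\ell^2\min\{\ell,R\}$. For $R\ge s/20$ this is at most $C\varepsilon^2R$. For $R<s/20$, the set $\#_R$ meets the reflected piece only if $|a|\le s/10$. In that case $E(\hat\pi,2R)\ge s^2/(CR^2)$, and the $\delta$-term covers the saving. So (Q) holds.

If $E(\hat\pi,2R)\le1$, then $|a-s|\le CR$ and all pairs in $\#_R$ have length at most $CR$. So (H2) holds too. But at $r=\ell$ the two arms of $\#_r$ have slopes $1$ and $-1$. The left side of (2) is then at least an absolute constant, while the right side is $O(s^2+\ell/s)$.

## References

- **[CKX]** X. Cheng, L. Koch, H. Xiao, *Global regularity and sparsity for regularised optimal transport*, arXiv:2610.01928.
- **[CP]** S. Chewi, A.-A. Pooladian, *An entropic generalization of Caffarelli's contraction theorem via covariance inequalities*, C. R. Math. 361 (2023).
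- **[GK]** R. S. Gvalani, L. Koch, *Uniform large-scale ε-regularity for entropic optimal transport*, arXiv:2501.07539 (January 2025).
- **[GK2]** R. S. Gvalani, L. Koch, *Sparsity and uniform regularity for regularised optimal transport*, arXiv:2601.05130.
- **[GN]** A. González-Sanz, M. Nutz, *Geometry and convergence of quadratically regularized optimal transport I*, arXiv:2609.20400.
- **[GO]** M. Goldman, F. Otto, *A variational proof of partial regularity for optimal transportation maps*, arXiv:1704.05339.
- **[KO]** L. Koch, F. Otto, *Lecture notes on the harmonic approximation to quadratic optimal transport*, arXiv:2303.14462.
- **[MS]** H. Malamut, M. Sylvestre, *Convergence rates of the regularized optimal transport: disentangling suboptimality and entropy*, arXiv:2306.06940.
- **[N]** M. Nutz, *Introduction to entropic optimal transport*, lecture notes, Columbia University, 2022.
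- **[OPR]** F. Otto, M. Prod'homme, T. Ried, *Variational approach to regularity of optimal transport maps: general cost functions*, arXiv:2007.11549.
- **[V]** C. Villani, *Topics in Optimal Transportation*, Graduate Studies in Mathematics 58, AMS, 2003.
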